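\documentclass{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arctanh}{arctanh}

\title{Radiationless kinks in a topological discrete sine-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The discrete sine-Gordon system of Speight and Ward has no Peierls-Nabarro
barrier, but its moving kinks radiate. It is proved that a different choice of
the factorization underlying that system removes the radiation. For each lattice
spacing $0<h<2$ and each $v_0>0$ there is a nearest-neighbour Hamiltonian chain,
with the same kinetic energy, Bogomol'nyi bound and phonon spectrum, which has
exact travelling kinks of every velocity $|v|\le v_0$. If $v_0<1$, the change in
the potential can be made smaller than any power of $h$.
\\
\\ AMS Classification numbers 37K60, 34K10.
\end{abstract}

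\section{Introduction}

A kink in a continuum field theory can be placed anywhere, and can move for ever
at any speed below that of light. On a lattice it usually loses both freedoms: it
is pinned by the Peierls-Nabarro barrier, and when it moves it resonates with
phonons and slows down \cite{PK}. Speight and Ward \cite{SW} restored the first
freedom by discretizing the sine-Gordon energy so as to preserve the Bogomol'nyi
bound \cite{B}, and Speight extended this to general potentials \cite{S}. Their
moving kinks still radiate.

Let us recall what is known about the second freedom. For chains with the ordinary
kinetic energy and a nearest-neighbour potential, radiationless kinks have been
found at isolated velocities. The inverse method of Schmidt \cite{Sch} and of
Flach, Zolotaryuk and Kladko \cite{FZK} produces a potential for one prescribed
profile and one velocity. Oxtoby, Pelinovsky and Barashenkov \cite{OPB} examined
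three barrier-free $\phi^4$ lattices, including that of \cite{SW}, by asymptotic
and numerical means, and found at most a few such velocities in each. The modified
models of \cite{Z,DK} also have exact kinks at velocities fixed by their
parameters.

Whole intervals of velocities have been obtained by leaving this class of chains.
There is an integrable lattice sine-Gordon model \cite{T}, whose Hamiltonian is not
of kinetic-plus-potential form. Closest to the present work, Barashenkov and van
Heerden \cite{BH} found explicit kinks of arbitrary velocity after multiplying the
acceleration in the Speight-Ward equation by $\cos^2\frac12(\psi_+-\psi_-)$. The
acceleration is then no longer the gradient of a potential.

The purpose of this note is to show that both freedoms can be had within the
original class. We keep the kinetic energy and the Bogomol'nyi bound of \cite{SW},
and change only the potential on each link. A single potential then carries exact
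kinks of all speeds up to any prescribed bound, on any lattice with $0<h<2$. To our
knowledge these are the first chains of this class with an interval of
radiationless kink velocities. The method extends the inverse method of
\cite{Sch,FZK} from one kink to a family of kinks. The new feature is that the
family must satisfy a sum rule.

The system and the result are described in the next section. Section 3 constructs
the potential from a suitable family of kinks, and sections 4--6 construct such a
family. Sections 7 and 8 deal with small $h$ and with high speeds.

\section{A class of topological discrete sine-Gordon systems}

We first review the model of \cite{SW}. The real field $\psi(t,x)$ is defined for
$x\in h\mathbb Z$, where $0<h<2$, and $\psi_\pm$ denotes $\psi(t,x\pm h)$. On a
link with end values $(a,b)=(\psi,\psi_+)$, put
\begin{equation}
D_0=\frac2h\sin\tfrac12(b-a),\qquad F_0=\sin\tfrac12(a+b),\qquad
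D_0F_0=\frac{\cos a-\cos b}{h}.
\end{equation}
Any factorization $DF$ of the last expression defines a system, with energies
\[
E_K=\frac h4\sum_x\dot\psi^2,\qquad E_P=\frac h4\sum_x(D^2+F^2).
\]
Write $w=D-F$ and $B=\frac12w^2$. If $\psi$ runs from $0$ to $\pi$, the sum of $DF$
telescopes and $E_P=1+\frac h2\sum B$. So $E_P\ge1$, with equality exactly when
$D=F$ on every link. The equation of motion is
\begin{equation}\label{eom}
\ddot\psi=-B_a(\psi,\psi_+)-B_b(\psi_-,\psi),
\end{equation}
where the subscripts $a,b$ denote partial derivatives. Speight and Ward chose
$(D,F)=(D_0,F_0)$; in that case we write $w_0$ and $B^0$ for $w$ and $B$. Their
static kinks are
\begin{equation}\label{sw}
\psi=2\arctan e^{k_0(x-x_0)},\qquad k_0=\frac2h\arctanh\frac h2 .
\end{equation}

The factorizations to be used here are
\begin{equation}\label{fac}
D=e^{r}D_0,\qquad F=e^{-r}F_0 .
\end{equation}
Here $r(a,b)$ is a smooth function with compact support in the open triangle
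$T=\{0<a<b<\pi\}$, on which $D_0$ and $F_0$ are positive. It is extended by
$r(b,a)=r(a+\pi,b+\pi)=r(a+2\pi,b)=r(a,b)$, and is zero outside the resulting copies
of $T$. Near each vacuum the system coincides with that of \cite{SW}, so it has the
same phonons.

Call a function depending on $h$ \emph{negligible} if it and each of its derivatives
are uniformly $O(h^N)$ as $h\to0$, for every $N$.

\medskip\noindent{\bf Theorem.} {\it Let $v_0>0$.

(i) For every $h\in(0,2)$ and $\delta>0$ there exist $r$ as above and a smooth
function $U(z,\lambda)$, with $U_z>0$ and with $U$ tending exponentially to $0$ and
$\pi$ as $z\to-\infty$ and $z\to\infty$, such that
\[
\psi=U(x-x_0-vt,\,v^2)
\]
solves (\ref{eom}) for all real $x_0$ and all $|v|\le v_0$. The kinks with $v=0$
saturate the Bogomol'nyi bound, and each is uniformly within $\delta$ of one of the
kinks (\ref{sw}).

(ii) As $h\to0$, one can choose $r$ and $U$ so that $U(z,0)-2\arctan e^{k_0z}$ is
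negligible, and $r$ is negligible on $T\cap\{D_0\le MF_0\}$ for every $M$. If
$v_0<1$, one can make $r$ negligible on the whole of $T$.

(iii) For any fixed $h$ and $r$, the speeds of monotone travelling kinks are
bounded.}

\medskip
By (ii), $D\to\psi_x$ and $F\to\sin\psi$ pointwise on every smooth field, so these
systems are discretizations of the sine-Gordon model. (Where $\sin\psi=0$, $r$
vanishes anyway.) The choice $v_0=1$ covers every speed available in the continuum.
Part (iii) shows that $v_0$ cannot be taken infinite in (i).

\section{A potential for a given family of kinks}

Let $\lambda$, which stands for $v^2$, range over $\Lambda=[-\frac12,\lambda_1]$,
where $\lambda_1>v_0^2$. The negative values serve only to put the static kink in the
interior of the family. The equation to be solved is
\begin{equation}\label{tw}
\lambda U_{zz}+B_a(U,U_+)+B_b(U_-,U)=0,\qquad U_\pm=U(z\pm h,\lambda).
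\end{equation}

On $0<\psi<\pi$ we also use the coordinate $\xi=\log\tan\frac12\psi$, for which
$\sin\psi=\sech\xi$. A function keeps the same name in either coordinate. A
\emph{family} is specified by a positive function $g(\xi,\lambda)$ on
$\mathbb R\times\Lambda$, even in $\xi$, such that $\log g$ and all its derivatives
are bounded. Put
\begin{equation}
Z=\int_0^\xi g^{-1/2}\,d\xi,\qquad q=g\sech^2\xi,\qquad j=\partial_\lambda(\lambda q).
\end{equation}
Let $U(\cdot,\lambda)$ be the inverse of $\psi\mapsto Z(\psi,\lambda)$, so that
$U_z^2=q$ and $U_{zz}=\frac12q_\psi$. Let $J(z,\lambda)=j(U(z,\lambda),\lambda)$,
which is even in $z$. For example, $g=1/(1-\lambda)$ gives the Lorentz-boosted
continuum kinks.

The derivative $Z_\xi$ lies between two positive constants, and all derivatives of
$Z$ are $O(1+|\xi|)$. Hence the derivatives of the inverse function $\xi(z,\lambda)$
grow at most polynomially. It follows that
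\begin{equation}\label{decay}
J,\ U_z,\ U_\lambda\ \mbox{ and all their derivatives are }\ O(e^{-c|z|}),
\end{equation}
with constants depending only on the bounds for $\log g$ and its derivatives. (The
letters $c,C$ denote positive constants.) Define the \emph{wobble} of the family to be
\begin{equation}
W(z,\lambda)=h\sum_{n\in\mathbb Z}J(z+nh,\lambda)-\int_{-\infty}^\infty J\,dz .
\end{equation}
It is even and $h$-periodic in $z$, with mean zero. At $\lambda=0$ one has $J=U_z^2$,
so $W$ measures the variation of the kink's inertial mass with position. This
variation causes the wobbling of slow kinks described in \cite{SW}.

For the rest of this section, suppose that the family satisfies four conditions.
\begin{itemize}
\item[(C1)] $g_\lambda>0$.
\item[(C2)] $j_\xi<0$ for $\xi>0$.
\item[(C3)] The sum rule $W=0$ holds.
\item[(C4)] For $|z|$ large, uniformly in $\lambda$, $U$ solves (\ref{tw}) with
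$B=B^0$; and $g(\xi,0)=k_0^2$ for $|\xi|$ large.
\end{itemize}

The links of the family are the points $(a,b)=(U(z,\lambda),U(z+h,\lambda))$ of $T$.
They satisfy
\begin{equation}\label{link}
Z(b,\lambda)-Z(a,\lambda)=h .
\end{equation}
By (C1) the left side has negative $\lambda$-derivative at fixed $a<b$. So
(\ref{link}) determines a smooth function $\lambda(a,b)$, and $(z,\lambda)$ are
coordinates on the set of links.

Let $A(z,\lambda)=\sum_{n\ge1}J(z-nh,\lambda)$, so that $A(z+h)-A(z)=J(z)$. By (C2),
$A_z>0$ for $z<h$. By (C3), $A(z)+A(h-z)$ is independent of $z$. Therefore $A_z>0$
everywhere, and $A_z\to0$ as $z\to\pm\infty$. Now define
\begin{align}
\Pi(\psi,\lambda)&=\frac12\int_0^\lambda A(Z(\psi,\mu),\mu)\,d\mu,\nonumber\\
B(a,b)&=\Pi(b,\lambda)-\Pi(a,\lambda)-\tfrac12\lambda\,q(a,\lambda),
\qquad\lambda=\lambda(a,b).\label{B}
\end{align}
At fixed $a$ and $b$, the $\lambda$-derivative of the right side of (\ref{B}) is
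\begin{equation}\label{dl}
\tfrac12\left[A(Z(b,\lambda),\lambda)-A(Z(a,\lambda)+h,\lambda)\right],
\end{equation}
which vanishes at $\lambda(a,b)$. Consequently
\begin{equation}\label{dB}
B_a=-\Pi_\psi(a,\lambda)-\tfrac12\lambda\,q_\psi(a,\lambda),\qquad
B_b=\Pi_\psi(b,\lambda).
\end{equation}
Adjacent links of a kink have the same $\lambda$, so (\ref{tw}) holds for every
member of the family. It remains to show that $B$ comes from a factorization
(\ref{fac}).

First, $B$ has a smooth square root. Since $A_z>0$ and (C1) holds, the expression
(\ref{dl}) evaluated at a parameter value $\mu$ is $\lambda(a,b)-\mu$ times a smooth
positive function of $(a,b,\mu)$. Integrating from $0$ to $\lambda(a,b)$ shows that
$B$ is $\lambda^2$ times a smooth positive function. Thus $B=\frac12w^2$, where
$w/\lambda$ is smooth and positive.

Secondly, $w=w_0$ for large $|z|$. To see this, let $R(\psi,\lambda)$ be the left side
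of (\ref{tw}) with $B^0$ in place of $B$, and let
\[
y(\psi,\lambda)=B^0_b(U_-,U)-\Pi_\psi(\psi,\lambda),
\]
both evaluated at $z=Z(\psi,\lambda)$. By (\ref{dB}),
\begin{equation}\label{form}
d(B^0-B)=y(b,\lambda)\,db-[\,y(a,\lambda)-R(a,\lambda)\,]\,da .
\end{equation}
Put $Y=y_\lambda U_z$, regarded as a function of $(z,\lambda)$. The right side of
(\ref{form}) is closed, which says that $Y(z+h)-Y(z)=-(R_\lambda U_z)(z)$. Also
$Y\to0$ as $z\to\pm\infty$, by (\ref{decay}) and because
$\Pi_{\psi\lambda}U_z=\frac12A_z$. Hence
\begin{equation}\label{Y}
Y(z)=-\sum_{n\ge1}(R_\lambda U_z)(z-nh)=\sum_{n\ge0}(R_\lambda U_z)(z+nh).
\end{equation}
By (C4), the first sum vanishes for large negative $z$, and the second for large
positive $z$. So $y$ is independent of $\lambda$ when $|\xi|$ is large. Next, on any
link of the family,
\begin{equation}\label{ratio}
\frac{D_0}{F_0}=\frac2h\tanh\frac{\xi(b)-\xi(a)}2
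=\frac2h\tanh\left(\frac12\int_z^{z+h}\!\sqrt g\;dz\right).
\end{equation}
By (C1) and (C4), it follows that $w_0$ has the sign of $\lambda$ for large $|z|$, and
vanishes there when $\lambda=0$. Since $\Pi(\psi,0)=0$, we get $y=0$ for large
$|\xi|$. Then (\ref{form}) shows that $B^0-B$ is constant at each end, and setting
$\lambda=0$ shows that both constants are zero. As $w$ and $w_0$ have the same sign
there, they are equal.

Since $D_0,F_0>0$ on $T$, the equation
\begin{equation}\label{r}
e^rD_0-e^{-r}F_0=w
\end{equation}
has a unique smooth solution $r$ on the set of links, and $r=0$ for large $|z|$.
Multiply $r$ by a fixed smooth function of $\lambda$ which equals $1$ near $[0,v_0^2]$
and vanishes near the ends of $\Lambda$, and extend the product by zero. The result is
smooth, with compact support in $T$, and it gives the potential (\ref{B}) near every
link with $0\le\lambda\le v_0^2$.

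To sum up: {\it a family satisfying (C1)--(C4) consists, for $|v|\le v_0$, of exact
solutions of a single system (\ref{fac}), and its static members satisfy $D=F$.}

As a check, summing (\ref{B}) over the lattice gives the energy of these kinks as
\[
E_K+E_P=1+\frac14\int_0^{v^2}\!\!\int_{-\infty}^\infty J\,dz\,d\lambda .
\]
For $g=1/(1-\lambda)$ the right side is the relativistic value $(1-v^2)^{-1/2}$.

\section{The tails of the kinks}

Condition (C4) calls for exact solutions of the original model on a half-line. We
obtain these as Poincar\'e series in an exponential. For $B=B^0$, equation (\ref{tw})
reads
\begin{equation}\label{tw0}
\lambda U_{zz}=\frac{\sin(U_+-U)-\sin(U-U_-)}{h^2}
-\frac{\sin(U_++U)+\sin(U+U_-)}4 .
\end{equation}
With $V=(U_+-2U+U_-)/h^2$, the first term on the right equals
\[
2h^{-2}\sin(\tfrac12h^2V)\cos\tfrac12(U_+-U_-).
\]
So the right side is $(1-\frac14h^2)V-U+\mathcal N$, where $\mathcal N$ is an entire
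function of $(U_-,U,U_+,V,h)$ vanishing to third order in its first four arguments. We
allow $h=0$, with $V=U_{zz}$. The linear terms of the equation multiply $e^{pz}$ by
\[
L(p)=p^2\sigma(p)-1-\lambda p^2,\qquad
\sigma(p)=\Bigl(1-\frac{h^2}4\Bigr)\Bigl(\frac{\sinh\frac12ph}{\frac12ph}\Bigr)^2 .
\]
The equation $L(k)=0$ says that $\lambda=\sigma(k)-k^{-2}$. It has a unique positive
root $k$ for every real $\lambda$ if $h>0$, and for $\lambda<1$ if $h=0$. The root is
smooth in $(\lambda,h)$ and equals $k_0$ at $\lambda=0$. Both $k$ and
$\lambda k^2=k^2\sigma(k)-1$ have positive $\lambda$-derivative.

Take $(k,h)$ as parameters, in a compact subset of $(0,\infty)\times[0,2)$. Since
$\sigma$ is nondecreasing on $(0,\infty)$,
\begin{equation}\label{div}
L(nk)=n^2k^2[\sigma(nk)-\sigma(k)]+n^2-1\ \ge\ c\,n^2\sigma(nk),\qquad n\ge2 .
\end{equation}
We look for a solution of the form
\begin{equation}\label{tail}
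U^{\rm t}=\gamma\zeta+\sum_{n\ge2}\frac{c_n}{L(nk)}\,\zeta^n,\qquad\zeta=e^{kz},
\end{equation}
in the Banach algebra of power series in $\zeta$ with absolutely summable
coefficients. Passing from $U$ to $U_\pm$ or $V$ multiplies the $n$th coefficient by
$e^{\pm nkh}$ or $4h^{-2}\sinh^2\frac12nkh$, and these factors are at most
$Cn^2\sigma(nk)$. By (\ref{div}), the norms of $U$, $U_\pm$ and $V$ are at most
$C(\gamma+\sum|c_n|)$. Equation (\ref{tw0}) becomes $\sum c_n\zeta^n=-\mathcal N$. For
a small fixed $\gamma>0$, the right side defines a contraction of the ball
$\sum|c_n|\le\gamma$, uniformly in the parameters. This gives a solution for $z<0$.

To see that it is smooth in the parameters, fix $N$ and work modulo $\zeta^{N+1}$. Let
$(k,h)$ move a distance $c/N$ into the complex domain, with $c$ small. For $n\le N$ this
changes $nkh$ by $O(c)$. So $L(nk)$ and the factors above change by only a small
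multiple of $n^2\sigma(nk)$, and the same contraction argument applies. The $N$th
coefficient of (\ref{tail}) is therefore holomorphic and bounded on this neighbourhood,
with a bound independent of $N$. By Cauchy's estimate its derivatives of order $i$ are
$O(N^i)$. Hence $U^{\rm t}$ is smooth in $(\zeta,k,h)$ for $|\zeta|<1$, up to and
including $h=0$.

Near $\zeta=0$ we may use $e^\xi=\tan\frac12U^{\rm t}$ as a coordinate in place of
$\zeta$. Then $g^{\rm t}=\xi_z^2$ is a smooth function of $(e^\xi,\lambda,h)$, equal to
$k^2$ at $e^\xi=0$. Extend it evenly to large positive $\xi$; this also describes a
solution, since (\ref{tw0}) is invariant under $U(z)\mapsto\pi-U(-z)$. Let $j^{\rm t}$
be the corresponding function $j$. As $\xi\to\infty$,
\begin{equation}\label{gt}
g^{\rm t}_\lambda\to(k^2)_\lambda>0,\qquad
j^{\rm t}\cosh^2\xi\to(\lambda k^2)_\lambda>0,\qquad(\log j^{\rm t})_\xi\to-2 .
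\end{equation}
The coefficients in (\ref{tail}) are determined recursively by $\gamma$, and changing
$\gamma$ merely translates the solution. At $\lambda=0$ it must therefore be a kink
(\ref{sw}), and $g^{\rm t}(\xi,0)=k_0^2$. So {\it any family which equals $g^{\rm t}$
for large $|\xi|$ satisfies (C4).}

\section{Two approximate families}

We next construct two families which nearly obey the sum rule, one for each of parts (i)
and (ii) of the theorem. Each depends on a small parameter $\varepsilon$ and has the
following properties, with constants independent of $\varepsilon$.
\begin{itemize}
\item[(A1)] As $\varepsilon\to0$, $g\to\rho(\lambda)g_*(\xi)$ uniformly with all
derivatives, where $\rho g_*$ is a family, $\rho>0$ and $(\lambda\rho)'>0$.
\item[(A2)] $g_\lambda\ge c\varepsilon$, and $(\log j)_\xi\le-c\min(\xi,1)$ for $\xi\ge0$.
\item[(A3)] $W=O(\varepsilon^2)$, with all derivatives.
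\item[(A4)] There are $\ell,\eta>0$ such that $Z(\ell,\lambda)\ge\frac12h+3\eta$ and
$\log[q_*(0)/q_*(\ell)]\le1$, where $q_*(\xi)=g_*(\xi)\sech^2\xi$.
\end{itemize}
By (A1) and evenness, the second inequality in (A2) need only be checked with $q_*$ in
place of $j$.

The first family is for an arbitrary fixed $h$. Its starting point is the curve of static
kinks (\ref{sw}), parametrized in proportion to arc length. Put $\kappa=k_0h$ and
\[
f(\xi)=\sum_{n\in\mathbb Z}\sech^2(\xi+n\kappa),\qquad g_*=\frac{c_*}f,\qquad
Z_*=\int_0^\xi g_*^{-1/2}d\xi,
\]
with the constant $c_*$ chosen so that $Z_*(\kappa)=h$. Then
$Z_*(\xi+\kappa)=Z_*(\xi)+h$ and $Z_*(\frac12\kappa)=\frac12h$. If $U_*$ is the
corresponding profile, each configuration $U_*(x-x_0)$ is one of the kinks (\ref{sw}),
since $\xi$ advances by $\kappa$ from site to site. Moreover $Q(z)=U_*'(z)^2$ satisfies
$\sum_nQ(z+nh)=c_*$.

We have
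\[
\frac{c_*}{q_*}=\sum_{n\in\mathbb Z}\frac{\sech^2n\kappa}{(1+\tanh\xi\,\tanh n\kappa)^2},
\]
which is an even function of $\tanh\xi$ with positive second derivative. This gives
$(\log q_*)_\xi\le-c\xi$ on bounded intervals of $\xi\ge0$. For large $\xi$, use
$(\log q_*)_\xi=-2\tanh\xi-f'/f$, where $\max|f'/f|<2$ because $f$ is periodic and
$|f'|<2f$. Thus $(\log q_*)_\xi\le-c\min(\xi,1)$. Next, the inequality
$\cosh(n+\frac12)\kappa\ge\cosh n\kappa\cosh\frac12\kappa$ for $n\ge0$ gives
\[
\frac{q_*(0)}{q_*(\frac12\kappa)}=\frac{\cosh^2(\frac12\kappa)\,f(\frac12\kappa)}{f(0)}\le2 .
\]
Since $\log2<1$, any $\ell$ slightly larger than $\frac12\kappa$ will serve in (A4).

Now put
\[
P(z)=-\sum_n(z+nh)\,Q'(z+nh)=-\sum_nnh\,Q'(z+nh).
\]
This function is even and $h$-periodic. It is positive because $zQ'(z)<0$ for $z\ne0$,
and integration by parts shows that its mean is $c_*$. So $\beta=3+P/c_*$ is positive,
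with mean $4$. The first family is
\begin{equation}\label{seed}
g=g_*(\xi)\,[\,1+\varepsilon\lambda\,\beta(Z_*(\xi))\,].
\end{equation}
It satisfies (A1) with $\rho=1$, and also (A2) and (A4). Its function $J$ depends on
$\varepsilon$ and $\lambda$ only through their product, and
\[
J=Q+\varepsilon\lambda\,(2\beta Q+XQ')+O(\varepsilon^2\lambda^2),\qquad
X(z)=\frac12\int_0^z\beta\,dz .
\]
The remainder and its derivatives decay exponentially, by (\ref{decay}). Since
$X(z+nh)=X(z)+2nh$, the sum of $2\beta Q+XQ'$ over the points $z+nh$ is
$2c_*\beta-2P=6c_*$. This is constant, which proves (A3).

The second family is for small $h$, and here $\varepsilon=h$. Fix
$0<\lambda_*<\lambda'<1$, and for the moment let $-\frac12\le\lambda\le\lambda'$. Expand
the tail (\ref{tail}) in a Taylor series $\sum h^nU_n(z,\lambda)$. The leading term is a
continuum kink. By (\ref{tw0}), each later term satisfies a linear equation
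\[
(1-\lambda)U_n''-\cos(2U_0)\,U_n
=\mbox{an expression in $U_0,\dots,U_{n-1}$ and their derivatives},
\]
and so extends to all real $z$. By Borel's lemma there is a smooth function
$\hat U(z,\lambda,h)$ with this Taylor series, and by means of a cutoff we may take
$\hat U=U^{\rm t}$ for $z\le-2$. It solves (\ref{tw0}) up to a negligible error on bounded
sets. Translate it, by an amount smooth in $(\lambda,h)$, so that $\hat U=\frac12\pi$ at
$z=0$.

The functions $\hat U(z)$ and $\pi-\hat U(-z)$ now solve (\ref{tw0}) to all orders in $h$,
and have the same value and slope at $z=0$. By uniqueness for the differential equations
satisfied by their Taylor coefficients, they differ negligibly on bounded sets. Choose a
smooth $\vartheta$ with $\vartheta(z)+\vartheta(-z)=1$ and $\vartheta=1$ for $z\le-1$, and put
\[
U^{\rm c}(z)=\vartheta(z)\,\hat U(z)+\vartheta(-z)\,[\pi-\hat U(-z)].
\]
This solves (\ref{tw0}) exactly outside a bounded interval independent of $h$, and up to a
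negligible error inside it. At $\lambda=0$ it differs negligibly from $2\arctan e^{k_0z}$,
since the tail is then part of a global solution (\ref{sw}). For small $h$ it is increasing,
and defines a family $g^{\rm c}$. This equals $g^{\rm t}$ outside a fixed interval of $\xi$,
and tends to $1/(1-\lambda)$ uniformly with all derivatives.

If $v_0<1$, take $\lambda_1=\lambda_*\in(v_0^2,1)$ and $\nu(\lambda)=\lambda$. Otherwise
choose a smooth $\nu:\Lambda\to[-\frac12,\lambda']$ with $\nu'>0$ and $\nu(\lambda)=\lambda$
for $\lambda\le\lambda_*$. The second family is
\begin{equation}
g(\xi,\lambda)=g^{\rm c}(\xi,\nu(\lambda)).
\end{equation}
It satisfies (A1), (A2) and (A4), with $g_*=1$, $\rho=1/(1-\nu)$ and $\ell=1$. By Poisson
summation, the Fourier coefficients of $W$ are the values of the Fourier transform of $J$ at
$2\pi n/h$, $n\ne0$. Since (\ref{decay}) holds uniformly in $h$, the wobble is negligible,
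which is more than (A3) requires.

Finally we attach the exact tails to each family, for all $\lambda\in\Lambda$. Keep
$\varepsilon$ and $h$ fixed. Let $\theta$ increase smoothly from $0$ on $(-\infty,1]$ to $1$
on $[2,\infty)$, and replace $g$ by
\begin{equation}\label{glue}
[1-\theta(|\xi|/S)]\,g+\theta(|\xi|/S)\,g^{\rm t},
\end{equation}
where $S\ge1/\varepsilon$ is large. Then (C4) holds, and so does (C1), by (\ref{gt}). The new
$j$ is the same convex combination of $j$ and $j^{\rm t}$. For large $\xi$ both are
comparable to $\sech^2\xi$, with derivatives at most $-c\sech^2\xi$, while differentiating
the cutoff contributes only $O(S^{-1}\sech^2\xi)$. So (C2) holds for large $S$.

The function $J$ is unchanged for $|z|\le Z(S,\lambda)$, and obeys (\ref{decay}) uniformly in
$S$. We may therefore take $S$ so large that $W$ and its derivatives of order up to
$1/\varepsilon$ change by less than $\varepsilon^{1/\varepsilon}$. The estimates for $W$ then
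remain valid, as do (A1), (A2) and (A4) on $|\xi|\le\ell$. Only the sum rule is still to be
arranged.

\section{Removing the wobble}

Let $g$ be either of the families (\ref{glue}). We shall alter it on $|\xi|<\ell$ only. Take
a smooth even function $\chi_0\ge0$ of integral $1$, supported in $[-\eta,\eta]$, and let
\[
\chi(z)=\frac1h\int_{z-h/2}^{z+h/2}\chi_0,\qquad\mbox{so that}\qquad h\sum_n\chi(z+nh)=1 .
\]
The derivatives of $\chi$ are bounded independently of $h$. For any function
$\alpha(\lambda)$, the lattice sum of
\begin{equation}\label{Jnew}
\tilde J=J-\chi W+\alpha\chi
\end{equation}
is independent of $z$. So it suffices to find a family whose function $J$ has this form.

Write $s=g^{-1/2}$, and seek the new family $\tilde g=\tilde s^{-2}$ in the form
\[
\tilde s=s+\rho^{-1/2}u,\qquad\tilde Z=Z+\rho^{-1/2}\int_0^\xi u\,d\xi .
\]
For each $\lambda$, the unknown $u$ is to lie in the space $\mathcal X$ of continuous even
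functions on $[-\ell,\ell]$ with integral zero. This ensures that $\tilde Z=Z$ at
$\xi=\pm\ell$. The requirement
$\partial_\lambda(\lambda\tilde g)\sech^2\xi=\tilde J(\tilde Z,\lambda)$ reads
\[
\tilde s-2\lambda\tilde s_\lambda=\tilde s^3\cosh^2\xi\;\tilde J(\tilde Z,\lambda),
\]
and the same equation holds without tildes. Subtract the two, and put $\tau=\lambda\rho$ and
$m=(\lambda\rho)'/\rho$. By (A1), $\tau$ may be used as a parameter in place of $\lambda$, and
$\tau\partial_\tau=m^{-1}\lambda\partial_\lambda$. The result is
\begin{equation}\label{ode}
\partial_\tau(\tau u)=K(u)-\hat\alpha\,G(u),
\end{equation}
where
\begin{align*}
K(u)&=\frac32u-\frac{\rho^{1/2}\cosh^2\xi}{2m}
\left[\tilde s^3(J-\chi W)(\tilde Z,\lambda)-s^3J(Z,\lambda)\right],\\
G(u)&=\tilde s^3\cosh^2\xi\;\chi(\tilde Z)\Big/
\int_0^\ell\tilde s^3\cosh^2\xi\;\chi(\tilde Z)\,d\xi ,
\end{align*}
and $\hat\alpha$ is $\alpha$ times a positive factor independent of $\xi$. For small $u$ the
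denominator of $G$ is bounded below, by (A4). To stay in $\mathcal X$ we choose
$\hat\alpha=\int_0^\ell K(u)\,d\xi$. The right side of (\ref{ode}) is then a smooth
$\mathcal X$-valued function $\Phi(u,\tau)$ near $u=0$, with derivatives bounded uniformly in
$\varepsilon$. We solve (\ref{ode}) in the integrated form
\begin{equation}\label{fix}
u(\tau)=\int_0^1\Phi(u(t\tau),t\tau)\,dt .
\end{equation}

At $u=0$, both $K$ and $\Phi$ are $O(\sup|W|)$. To find their derivatives there, note that as
$\varepsilon\to0$,
\[
s^2\cosh^2\xi\;J(Z,\lambda)=\frac jq\to m,\qquad
s^3\cosh^2\xi\;J_z(Z,\lambda)=\frac{j_\xi}q\to m\,(\log q_*)_\xi .
\]
So the terms proportional to $u(\xi)$ cancel in the limit, and the derivative of $K$ at $u=0$
tends to the operator
\[
u\mapsto-\tfrac12(\log q_*)_\xi\int_0^\xi u\,d\xi .
\]
Let $\|u\|_1=\int_0^\ell|u|\,d\xi$. On $\mathcal X$ we have $|\int_0^\xi u|\le\frac12\|u\|_1$.
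Since $q_*$ decreases on $[0,\ell]$, (A4) shows that this operator has norm at most $\frac14$
with respect to $\|\cdot\|_1$. Since $G\ge0$ has integral $1$ over $[0,\ell]$, the limiting
derivative $\Phi'$ of $\Phi$ at $u=0$ satisfies
\[
\|\Phi'u\|_1\le\tfrac12\|u\|_1,\qquad\sup|\Phi'u|\le C_0\|u\|_1
\]
for some constant $C_0$. Give $\mathcal X$ the complete norm $\|u\|_1+(8C_0)^{-1}\sup|u|$.
Then $\Phi'$ has norm at most $\frac58$. Hence, for small $\varepsilon$, the $u$-derivative of
$\Phi$ has norm at most $\frac34$ on a fixed ball about $0$, for all $\tau$. So (\ref{fix}) is
a contraction on continuous functions of $\tau$ with values in that ball, and it has a solution
with $\sup|u|\le C\sup|W|$.

This solution is smooth. Indeed the iterates $u_i$ of (\ref{fix}), starting from $u_0=0$, are
smooth in $(\xi,\tau)$. Apply a derivative $\partial$ of any order to the iteration, and suppose
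that all lower-order derivatives are bounded uniformly in $i$ and $\varepsilon$. If $\partial$
involves only $\tau$, then $\partial u_i$ enters through the $u$-derivative of $\Phi$, which has
norm at most $\frac34$. If $\partial$ involves $\xi$, the $\xi$-integrals in $\Phi$ contribute
only lower-order terms. In that case $\partial u_i$ enters multiplied by the partial derivative
of $K-\hat\alpha G$ with respect to the value $u(\xi)$, and this tends to zero with
$\varepsilon$. In either case
\[
\|\partial u_{i+1}\|\le\tfrac34\|\partial u_i\|+C_\partial ,
\]
the norm being the supremum over $\tau$ of the norm of $\mathcal X$ or of the uniform norm,
respectively. By induction, every derivative of $u$ exists and is bounded uniformly in
$\varepsilon$. Interpolating between these bounds and the bound on $\sup|u|$, we find that
\begin{equation}\label{small}
u=O\bigl((\sup|W|)^{2/3}\bigr),\quad\mbox{with all derivatives.}
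\end{equation}

Next, $u$ vanishes near $\xi=\pm\ell$. On a short interval $[\ell',\ell]$ we have
$\chi(\tilde Z)=0$, by (A4), and $\tilde Z-Z=-\rho^{-1/2}\int_\xi^\ell u$. With suprema taken
over this interval and all $\tau$, (\ref{fix}) therefore gives
\[
\sup|u|\le[\,o(1)+C(\ell-\ell')\,]\sup|u| .
\]
So $u=0$ there if $\ell-\ell'$ and $\varepsilon$ are small.

Extending $u$ by zero, we obtain a family $\tilde g$ for which (\ref{Jnew}) holds for all $z$.
It satisfies (C3) and (C4). By (A3) and (\ref{small}) the change in $g$ is
$O(\varepsilon^{4/3})$ with all derivatives. It is also even in $\xi$, so (A2) shows that (C1)
and (C2) survive. Section 3 now supplies the function $r$.

For the first family, $\tilde g(\xi,0)$ differs from $g_*$ by $O(\varepsilon^{4/3})$ on
$|\xi|\le\ell$, and equals $g_*$ on $\ell\le|\xi|\le1/\varepsilon$. Hence $U(z,0)\to U_*(z)$
uniformly as $\varepsilon\to0$. This completes the proof of part (i).

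\section{The continuum limit}

Now take the corrected second family, and consider first the range $\lambda\le\lambda_*$. Here
(\ref{glue}) changed nothing, and by (\ref{small}) the correction of section 6 is negligible. So
$U(z,0)-2\arctan e^{k_0z}$ is negligible. The residual $R$ of section 3 is negligible too, and so
are $w_0$ and $y$ at $\lambda=0$. These last three functions vanish outside a bounded range of $z$
which is independent of $h$.

Each sum in (\ref{Y}) has $O(1/h)$ nonzero terms. So $Y$, and hence $y$, is negligible and
vanishes outside a fixed range of $z$. By (\ref{form}) the same is true of $B-B^0$, as a function
of $(z,\lambda)$. From now on we restrict $z$ to such a range, outside which $r=0$.

Put $w_1(z,\lambda)=w_0(z,\lambda)-w_0(z,0)$. Then $w^2-w_1^2$ is negligible and vanishes to
second order at $\lambda=0$. By Taylor's formula, $(w/\lambda)^2-(w_1/\lambda)^2$ is negligible.
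We know that $w/\lambda>0$, and as $h\to0$,
\[
\frac{w_1}\lambda\to\frac{(1-\lambda)^{-1/2}-1}{\lambda}\,\sech\frac z{\sqrt{1-\lambda}}>0
\]
with all derivatives. Hence $w-w_0$ is negligible. The functions $D_0$ and $F_0$ also converge
smoothly to positive limits, so (\ref{r}) shows that $r$ is negligible as a function of
$(z,\lambda)$. The Jacobian of $(a,b)$ with respect to $(z,\lambda)$ has modulus
\[
U_z(z)\,U_z(z+h)\,|Z_\lambda(b,\lambda)-Z_\lambda(a,\lambda)|\ \ge\ ch .
\]
So each derivative with respect to $(a,b)$ costs only a finite power of $1/h$, and $r$ is
negligible as a function of $(a,b)$ as well.

If $v_0<1$, then $\lambda\le\lambda_*$ is the whole of $\Lambda$, and part (ii) follows. If
$v_0\ge1$, fix an integer $M$ and choose $\lambda_*$ with $(1-\lambda_*)^{-1/2}>M$. By (C1) and
(\ref{ratio}), every link with $\lambda\ge\lambda_*$ has $D_0>MF_0$ once $h$ is small. So the
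resulting function $r^{(M)}$ is negligible on $T\cap\{D_0\le MF_0\}$.

To treat all $M$ at once, choose a sequence $h_M$ decreasing to $0$ with the following property.
For $h\le h_M$, the derivatives of order at most $M$ of $r^{(M)}$ on that set, and those of the
corresponding $U(z,0)-2\arctan e^{k_0z}$, are bounded by $h^M$. Using $r^{(M)}$ for
$h_{M+1}<h\le h_M$ proves part (ii).

\section{Fast-moving kinks}

It remains to show that each system has a speed limit. Fix $h$ and $r$, and let $U$ be a
nondecreasing solution of (\ref{tw}) running from $0$ to $\pi$, with $\lambda=v^2>0$. The force
in (\ref{eom}) is bounded, so $|v^2U''|\le C$, and $U'\to0$ at $-\infty$. Multiplying by $U'$ and
integrating gives $\frac12v^2U'^2\le\pi C$. Thus $U'\le C_1/|v|$, with $C_1$ independent of $v$.

Choose $0<\psi_0\le\pi/8$ so small that $r=0$ on $T\cap\{b\le3\psi_0\}$, and let
$U(z_0)=\psi_0$. If $|v|$ is large then $U(z_0+h)\le2\psi_0$, so (\ref{tw0}) holds for
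$z\le z_0$. Integrate it over this half-line. The first term on the right telescopes to
\[
\frac1{h^2}\int_{z_0-h}^{z_0}\sin(U_+-U)\,dz\le\frac{C_1}{|v|}.
\]
The second term is at most $-\frac12\sin U$, and
$\int_{-\infty}^{z_0}\sin U\,dz\ge(1-\cos\psi_0)|v|/C_1$. Therefore
\[
0\le v^2U'(z_0)\le\frac{C_1}{|v|}-\frac{(1-\cos\psi_0)\,|v|}{2C_1}.
\]
This is impossible for large $|v|$, which proves part (iii).

\section{Conclusion}

We have seen that the freedom of factorization in the Speight-Ward construction is enough to
remove kink radiation as well as the Peierls-Nabarro barrier. This can be done for all speeds up
to any given bound, on lattices as coarse as those of \cite{SW}, and with static kinks as close as
we please to theirs. The phonon spectrum is untouched, so a moving kink is still in resonance with
phonons, but it does not excite them. For speeds bounded away from $1$ on a fine lattice, the new
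system cannot be distinguished from the old one at any order in $h$.

The construction has limitations. The function $r$ is smooth but not analytic, and it is obtained
by iteration rather than in closed form. On a coarse lattice it is not claimed to be small. We
have not estimated the radiation in the original model, nor studied the stability of the moving
kinks.

It would be interesting to know whether an analytic potential can have the same property. One
may also expect the method to apply to other theories, such as $\phi^4$, since the sum rule and
the formula (\ref{B}) make no use of the sine-Gordon nonlinearity.

\end{document}
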